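\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\makeatletter
\renewcommand\@makefnmark{\relax}
\makeatother

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\intK}{\operatorname{int}\mathbf{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Ornstein--Zernike asymptotics for Ursell functions of all orders in the Ising model above the critical temperature}
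\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact asymptotics of the truncated $2n$-point functions of finite range Ising ferromagnets on $\Z^d$, $d\geq2$, for every $n$ and every temperature above the critical one, as the points move apart. The exponential rate is obtained for every configuration of distinct points, and the prefactor for almost every configuration. Both are determined by the shortest networks in which exactly the given points have odd degree.
\end{abstract}

\footnotetext{\emph{Keywords and phrases}: Ising model, Ursell functions, Ornstein--Zernike theory, random paths, minimal networks.}

\section{Introduction and results}

The Ornstein--Zernike formula describes the decay of pair correlations away from criticality. It was established for subcritical Bernoulli percolation in \cite{CI}, and for finite range Ising ferromagnets at all temperatures above the critical one in \cite{CIV}. Covariances of odd and of even products of Ising spins were treated in \cite{CIV1} and \cite{OV}; see \cite{OV1} for a survey. All these results concern two distant regions. Campanino and Gianfelice \cite{CG} asked for the behaviour of higher order functions in both models, and found it for the probability that three points lie in one percolation cluster. For the role of Steiner trees in the connection of several points see also \cite{KS} and \cite{CIV2}.

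Here we answer the question for the Ising model, at all orders. The relevant quantities are the truncated correlations, or Ursell functions. Their signs alternate \cite{S} and their moduli increase with the couplings \cite{CJN}. The four-point function satisfies Aizenman's tree diagram bound \cite{A}, and upper bounds of tree type with a non-optimal rate go back to \cite{DIS}. We know of no earlier determination of their asymptotics for four or more mutually distant points.

The problem differs from the percolation one in two ways. An Ursell function is an alternating sum whose terms are in general exponentially larger than the result, so the cancellations must be performed without losing more than a constant factor. Moreover, the spin flip symmetry forbids triple junctions, and the rate of decay is not the length of a Steiner tree.

We consider the Ising model on $\Z^d$, $d\geq2$, in zero field, with couplings $J_{xy}=\beta J(y-x)$. The function $J\geq0$ has finite support, is invariant under the symmetries of the lattice, and is positive on the unit vectors. Throughout, $0<\beta<\beta_c$. Let $\la\cdot\ra$ be the Gibbs state, $\sigma_A=\prod_{x\in A}\sigma_x$, and $G(x,y)=G(y-x)=\la\sigma_x\sigma_y\ra$. The Ursell function of order $2n$ is
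\begin{equation}
u(x_1,\dots,x_{2n}):=\sum_{\PP}(-1)^{|\PP|-1}(|\PP|-1)!\prod_{B\in\PP}\Big\la\prod_{i\in B}\sigma_{x_i}\Big\ra ,\label{ursell}
\end{equation}
where $\PP$ runs over the partitions of $\{1,\dots,2n\}$. Those of odd order vanish.

We write $(\cdot,\cdot)$ and $|\cdot|$ for the Euclidean scalar product and norm, and $[\cdot]$ for the componentwise integer part. The inverse correlation length $\xi(x):=-\lim_N\frac1N\log G([Nx])$ is a norm \cite{ABF}, and $G\leq e^{-\xi}$. Let
\[
\K:=\{t\in\R^d:(t,x)\leq\xi(x)\text{ for all }x\in\R^d\}.
\]
We use two results of the Ornstein--Zernike theory. First, $\partial\K$ is analytic and has positive Gaussian curvature \cite{CIV}. Hence $\xi$ is a strictly convex norm, analytic away from $0$, its Hessian at $x$ has kernel $\R x$, and $\nabla\xi$ is a diffeomorphism of $\mathbb{S}^{d-1}$ onto $\partial\K$. Second (\cite{CIV}, \cite{CIV1}), for finite sets $A,B$ of odd cardinality, uniformly as $|x|\to\infty$,
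\begin{equation}
\la\sigma_A\sigma_{B+x}\ra=\frac{\Phi_{A,B}(x/|x|)}{|x|^{(d-1)/2}}\,e^{-\xi(x)}(1+o(1)),\label{OZ}
\end{equation}
where $\Phi_{A,B}$ is analytic and $\Phi:=\Phi_{\{0\},\{0\}}$ is strictly positive.

Let $\x=(x_1,\dots,x_{2n})\in(\R^d)^{2n}$. A \emph{network} for $\x$ is a finite connected multigraph, drawn in $\R^d$ with straight edges, which has exactly $2n$ vertices of odd degree, placed at $x_1,\dots,x_{2n}$. These vertices are the \emph{terminals}. The length of a network is the sum of the $\xi$-lengths of its edges, and $L(\x)$ denotes the minimal length. We identify networks which cover the same segments the same number of times.

\begin{theorem}
\label{rate}For $d\geq2$, $0<\beta<\beta_c$, $n\geq1$ and any distinct $x_1,\dots,x_{2n}\in\R^d$,
\[
\lim_{N\to\infty}\frac1N\log|u([N\x])|=-L(\x).
\]
\end{theorem}

To describe the prefactor we need some more notation. A network $\NN$ is a \emph{simple tree} if it is a tree, is drawn without self-intersections, and has no vertex of degree two. Its non-terminal vertices are called \emph{junctions}. They have even degree at least four, so their number $b=b(\NN)$ is at most $n-1$. Let $y_v$ be the position of the vertex $v$. The \emph{force} of an edge $e=vv'$ at $v$ is
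\[
t_{v,e}:=\nabla\xi(y_{v'}-y_v)\in\partial\K .
\]
We also write $e$ for the vector $\pm(y_{v'}-y_v)$. Let $\varphi_{\NN,\x'}(\mathbf z)$ be the length of the same tree with the terminals moved to $\x'$ and the junctions moved to $\mathbf z\in(\R^d)^b$. Put $L_\NN(\x'):=\min_{\mathbf z}\varphi_{\NN,\x'}(\mathbf z)$. Finally, let $H_\NN$ be the Hessian of $\varphi_{\NN,\x}$ at the actual positions of the junctions, with $\det H_\NN:=1$ if $b=0$.

\begin{definition}
A configuration $\x$ of distinct points is \emph{regular} if every minimal network for $\x$ is a simple tree with the following property. For every vertex $v$ and every set $I$ of edges at $v$ such that $|I|\geq3$ is odd, and $|I|\leq\deg v-3$ if $v$ is a junction,
\begin{equation}
\sum_{e\in I}t_{v,e}\in\intK .\label{stab}
\end{equation}
\end{definition}

Minimality alone implies that the sum in (\ref{stab}) belongs to $\K$. The condition thus says that no vertex is on the verge of splitting in two. Our main result is the following.

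\begin{theorem}
\label{main}Let $d\geq2$, $0<\beta<\beta_c$ and $n\geq1$. Lebesgue almost every $\x\in(\R^d)^{2n}$ is regular. A regular $\x$ has finitely many minimal networks $\NN$ and, as $N\to\infty$,
\begin{equation}
u([N\x])=(1+o(1))\sum_{\NN}\ \prod_{v}a(v)\ \prod_{e}\frac{\Phi(e/|e|)}{(N|e|)^{\frac{d-1}2}}\ \frac{(2\pi N)^{\frac{d\,b(\NN)}2}}{\sqrt{\det H_\NN}}\ e^{-L_\NN([N\x])},\label{formula}
\end{equation}
where the products are over the vertices and the edges of $\NN$. The amplitude $a(v)$ depends only on the model and on the set of forces at $v$. It equals $1$ if $v$ has degree one, and $(-1)^{k-1}a(v)>0$ if $v$ has degree $2k$ or $2k-1$.
\end{theorem}

Every term of (\ref{formula}) has the sign $(-1)^{n-1}$, and $L_\NN([N\x])=NL(\x)+O(1)$. Hence the correction to the exponential decay is of order $N^{-((d-1)(2n-1)-b)/2}$, where $b$ is the largest number of junctions in a minimal network. On the exceptional null set, which for $n\geq2$ contains the collinear configurations, we determine only the rate.

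\begin{remark}
For four points $L(\x)=\min_z\sum_i\xi(x_i-z)$. Put $s_i:=\sum_{j\neq i}\nabla\xi(x_j-x_i)$. Theorem \ref{main} gives
\[
u([N\x])=-\Psi(\x)\,N^{-\alpha}e^{-L([N\x])}(1+o(1)),\qquad\Psi(\x)>0,
\]
with $\alpha=(3d-4)/2$ if $s_i\notin\K$ for all $i$, and $\alpha=(3d-3)/2$ if $s_i\in\intK$ for some $i$. The first case is the counterpart of the one studied in \cite{CG}.
\end{remark}

\section{Asymptotics of Ursell functions}

\subsection{Preliminary results}

The letters $c,C$ denote positive constants. They may depend on the model, on $n$, on $\x$ and on parameters already fixed, but not on $N$. The ball of radius $R$ around the origin is $B_R$. For $t\in\partial\K$ let $S_t(y):=\xi(y)-(t,y)\geq0$ be the surcharge function of \cite{CI}.

By (\ref{OZ}), $G(x-y)/G(x)\to e^{(t,y)}$ when $x\to\infty$ with $\nabla\xi(x)\to t$. Moreover, for $a\neq b$ and all $w$,
\begin{equation}
G(a,w)G(w,b)\leq Ce^{-S_t(w-a)}G(a,b),\qquad t=\nabla\xi(b-a).\label{detour}
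\end{equation}
Indeed, $\xi(b-w)\geq(t,b-w)$, and one of $|w-a|,|b-w|$ is at least $|b-a|/2$.

A \emph{quartic tree} is a tree with $2n$ labelled leaves and $n-1$ vertices of degree four. When it is drawn as a network, its vertices are allowed to coincide.

\begin{lemma}
\label{quartic}For any $\x$, not necessarily with distinct entries, $L(\x)$ is the minimal length of a quartic tree with leaves at $\x$. Every minimal network can be identified with such a tree.
\end{lemma}

\begin{proof}
By Euler's theorem the edges of a network split into $n$ trails which pair the terminals. Choose a spanning tree of the intersection graph of the trails, and for each of its $n-1$ edges a vertex common to the two trails. Replace each trail by the polygon through its ends and its chosen vertices. The result is a quartic tree which is not longer than the network. If the lengths are equal, strict convexity shows that each trail already ran monotonically along its polygon.
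\end{proof}

\begin{lemma}
\label{generic}Almost every $\x$ is regular.
\end{lemma}

\begin{proof}
Take a minimal network for distinct points. Subdivide its edges and merge coinciding vertices, so that two edges either are copies of the same segment or meet at most at a common end. Suppress the vertices of degree two, at which the network is straight by minimality.

Let $e,e'$ be consecutive edges of a cycle, meeting at $v$, and let $e''$ be a third edge at $v$. Replacing $e$ and $e''$ by one edge between their other ends preserves parities and connectedness. Hence $e''$ points in the direction opposite to $e$, and likewise to $e'$. It follows that the only cycles are double edges, that there are no triple edges, and that at each end of a double edge the network continues straight on, by a simple or a double edge. After merging consecutive double edges we have a tree in which each double edge joins two terminals and is prolonged by simple edges. At each junction the forces are distinct and, by minimality, sum to zero.

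Consider a tree of a given combinatorial type with $b$ junctions, and hence with $2n-1+b$ edges. Its terminals are smooth functions of $x_1$, of the lengths of the edges and of their forces. These are $d(2n+b)$ parameters, subject to $db$ equations of balance. The equations are independent wherever each junction has at least three distinct forces. To see this, root the tree at $x_1$. If the forces of all the edges leading from a junction away from the root were $\pm t$, balance would force the remaining one to be $\pm t$ as well. Hence the tangent planes of $\partial\K$ at two of the former span $\R^d$, and the linearized equations can be solved successively from the root. The balanced trees of this type therefore form a manifold of dimension $2nd$.

The force of a double edge enters no equation of balance and is determined by that of an adjacent simple edge. So a double edge lowers the dimension by $d-1\geq1$.

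Suppose now that the tree is simple and (\ref{stab}) fails for $v$ and $I$. Move the common end of the edges of $I$ to $y_v+y$, and join it to $v$ by a new edge. The length changes by $\xi(y)-\sum_{e\in I}(t_{v,e},y)+o(|y|)$. Thus $\sum_{e\in I}t_{v,e}$ belongs to $\K$, and so to $\partial\K$. Give the new edge this force and length zero. We obtain a balanced tree, with at least three distinct forces at each junction, in which one length is prescribed. Again the dimension is less than $2nd$.

The non-regular configurations of distinct points thus lie in finitely many smooth images of manifolds of dimension less than $2nd$.
\end{proof}

Let $v$ be a vertex of a minimal network of a regular configuration. The \emph{legs} at $v$ are the edges at $v$ and, if $v$ is a terminal, an additional leg $0$ with force $t_{v,0}:=-\sum_et_{v,e}$. The number of legs is even and their forces sum to zero. Write $t(I)$ for the total force of a set $I$ of legs. If $\deg v\geq3$, the forces of the legs are distinct, and for $|I|$ odd (\ref{stab}) gives
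\begin{equation}
t(I)\in\begin{cases}\partial\K&\text{if $I$ or its complement is a single edge,}\\ \intK&\text{otherwise.}\end{cases}\label{stab2}
\end{equation}
The \emph{star} of $v$ is the network formed by the edges at $v$. Its terminals are the neighbours of $v$, and $v$ itself if $v$ is a terminal.

\begin{lemma}
\label{stars}Let $\x$ be regular. Then $\x$ has finitely many minimal networks $\NN$, and each $H_\NN$ is positive definite. The star of a vertex of $\NN$ of degree at least three is the only minimal network for its terminals, which therefore form a regular configuration.
\end{lemma}

\begin{proof}
Let $(\delta_v)$ be a nonzero vector in the kernel of $H_\NN$, with $\delta_v=0$ at the terminals. Then $\delta_v-\delta_{v'}$ is parallel to $vv'$ for each edge. The junctions with $\delta_v\neq0$ span a forest, so one of them has three neighbours with $\delta_{v'}=0$. Its displacement is parallel to three distinct directions, which is impossible. Hence $H_\NN>0$. By convexity there is at most one minimal network of each combinatorial type.

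Let $y_i$ be the terminals of a star and $t_i$ the forces of the corresponding legs. The length of the star is $\sum_i(t_i,y_i)$. Each edge $e$ of a quartic tree with leaves $y_i$ splits the leaves into two odd sets. Orient it towards one of them, $I_e$. Then
\[
\sum_i(t_i,y_i)=\sum_e(t(I_e),e)\leq\sum_e\xi(e).
\]
By (\ref{stab2}), equality requires that only the edges ending at the neighbours of $v$ have positive length, and that they have the directions of the star. These directions are not all parallel, so the tree is the star. We conclude by Lemma \ref{quartic}.
\end{proof}

\subsection{Path structure of correlations}

For an Ising ferromagnet on a finite set $V$ define the power series
\[
F_V(h):=-\log\Big\la\exp\Big(i\sum_xh_x\sigma_x\Big)\Big\ra_V,\qquad\mu_x:=\partial_xF_V,
\]
where $\partial_x=\partial/\partial h_x$. The derivatives of order $2k$ of $F_V$ at $0$ are the Ursell functions multiplied by $(-1)^{k-1}$. We write $P\preceq Q$ if $Q-P$ has nonnegative coefficients. The first inequality below is due to Shlosman \cite{S}, the second to Camia, Jiang and Newman (see \cite{CJN} and its erratum). We include a short proof for completeness, with no claim of novelty.

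\begin{proposition}
\label{mono}$F_V\succeq0$, and $\partial F_V/\partial J_{vw}\succeq0$ for all $v\neq w$.
\end{proposition}

\begin{proof}
Take first real fields $h\geq0$, represented by a ghost vertex $\mathfrak g$. By the switching lemma (\cite{A}, \cite{ABF}), the covariances $\la\sigma_x;\sigma_y\ra_h$ and $\la\sigma_x;\sigma_v\sigma_w\ra_h$ are normalized sums over pairs of currents whose sum does not connect $x$ to $\mathfrak g$. One current is sourceless. The other has sources $\{x\}\triangle\{y\}$ in the first case and $\{x,\mathfrak g\}\triangle\{v,w\}$ in the second.

Fix the cluster $A$ of $x$. In the second case it contains exactly one of $v,w$, by parity. The currents inside $A$ do not involve the field, those leaving $A$ vanish, and the others resum to the Ising model on $V\setminus A$. Replacing $h$ by $ih$ we obtain
\begin{align*}
\partial_x\partial_yF_V&=\sum_{A\ni x,y}k_{xy}(A)\,e^{2(F_V-F_{V\setminus A})},\\
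\partial_x\frac{\partial F_V}{\partial J_{vw}}&=\sum_{A\ni x,v,\ A\not\ni w}k_{xv}(A)\,\big(\partial_wF_{V\setminus A}\big)\,e^{2(F_V-F_{V\setminus A})}+(v\leftrightarrow w),
\end{align*}
where the $k_{xy}(A)\geq0$ do not depend on $h$.

Suppose that both claims hold up to degree $2j-2$ for all ferromagnets, as is trivially the case for $j=1$. Up to that degree, $F_V\succeq F_{V\setminus A}+F_A\succeq F_{V\setminus A}$. The first identity then gives the first claim up to degree $2j$. Since $\partial_wF_{V\setminus A}$ has no constant term, the second identity gives the second claim up to degree $2j$.
\end{proof}

By continuity, monotonicity extends to infinite couplings. Direct differentiation and $F_V\succeq0$ also give
\begin{equation}
\frac{\partial F_V}{\partial J_{vw}}=\mu_v\mu_w-\big(\partial_v\partial_wF_V-\la\sigma_v\sigma_w\ra_V\big)\preceq\mu_v\mu_w .\label{dJ}
\end{equation}

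We use a version of the random-line representation (\cite{A}, \cite{PV}) in which paths are self-avoiding and their weights do not depend on an orientation. As in \cite{F}, we first reduce the degrees to three. Let $\Delta$ be the number of bonds with positive coupling at a site. Replace each site $x$ by a \emph{chain} of vertices $x^-,x^1,\dots,x^\Delta,x^+$, consecutive vertices being joined by edges of weight $\theta_e=1$. Attach the bonds at $x$ to $x^1,\dots,x^\Delta$, one to each, in a translation invariant way, and give them the weights $\theta_{xy}=\tanh J_{xy}$. Call this graph $\GG$. In $G$, in $\xi$ and in geometric statements, a vertex of $\GG$ stands for its site.

The Ising model on a subgraph $H\subseteq\GG$ has weight $\prod_{e\in H}(1+\theta_e\sigma_e)$, where $\sigma_e$ is the product of the spins at the ends of $e$. On $\GG$ the spins of a chain are equal, and we recover the original model. Let $Z(H)$ be the sum of $\theta^\Gamma:=\prod_{e\in\Gamma}\theta_e$ over the even subgraphs $\Gamma$ of $H$. For a set $X$ of vertices, $H-X$ is obtained by removing the edges which touch $X$.

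All paths are self-avoiding, and $\gamma^\circ$ is the path $\gamma$ without its last vertex. For $\gamma\subseteq H$ put
\[
q_H(\gamma):=\theta^\gamma\frac{Z(H-\gamma)}{Z(H)},\qquad q'_H(\gamma):=\theta^\gamma\frac{Z(H-\gamma^\circ)}{Z(H)}\geq q_H(\gamma).
\]
For other paths both weights are zero. We omit the index when $H=\GG$. For a concatenation,
\begin{equation}
q_H(\gamma\circ\gamma')=q'_H(\gamma)\,q_{H-\gamma^\circ}(\gamma').\label{concat}
\end{equation}
The joint weight of several paths, each with at least one edge, is
\[
q_H(\gamma_1,\dots,\gamma_k):=\prod_{i}q_{H-\gamma_1-\dots-\gamma_{i-1}}(\gamma_i)
=\mathbf 1_{\{\text{disjoint}\}}\,\frac{Z(H-\bigcup_i\gamma_i)}{Z(H)}\prod_i\theta^{\gamma_i}.
\]
These definitions are made in a finite box. The ratios have limits as the box grows, since $Z(H)/Z(H\setminus e)=1+\theta_e\la\sigma_e\ra_{H\setminus e}$, which increases with $H$ by Griffiths' inequalities.

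\begin{lemma}
\label{paths}
\begin{enumerate}
\item If the vertices of $A$ have degree at most two in $H$, then $\la\sigma_A\ra_H$ is the sum of $q_H(\gamma_1,\dots,\gamma_k)$ over the pairings of $A$ and the paths joining the pairs.
\item (Chain rule.) The paths from $w_0$ to $w_k$ which visit $w_1,\dots,w_{k-1}$ in this order, repetitions allowed, have total weight at most $\prod_jG(w_{j-1},w_j)$. The joint weight of several paths is bounded by the product of the corresponding bounds.
\item If $\gamma\subseteq H'\subseteq H$, then $q_{H'}(\gamma)\geq q_H(\gamma)$ and $q'_{H'}(\gamma)\geq q'_H(\gamma)$. Consequently, for $a\neq b$ of degree at most two in $H$,
\begin{equation}
0\leq\la\sigma_a\sigma_b\ra_H-\la\sigma_a\sigma_b\ra_{H-Y}\leq\sum_{\substack{\gamma:a\to b\\ \gamma\cap Y\neq\emptyset}}q_H(\gamma)\leq\sum_{w\in Y}G(a,w)G(w,b).\label{delete}
\end{equation}
\end{enumerate}
\end{lemma}

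\begin{proof}
Since degrees are at most three, a subgraph whose set of odd vertices is $A$ consists of disjoint paths pairing $A$ and of cycles disjoint from them. So the first statement is the high temperature expansion.

For arbitrary $a,b$, the union of a path $\gamma:a\to b$ and an even subgraph of $H-\gamma^\circ$ has odd vertices $\{a\}\triangle\{b\}$ and determines both. Hence $\sum_{\gamma:a\to b}q'_H(\gamma)\leq\la\sigma_a\sigma_b\ra_H\leq G(a,b)$. The chain rule follows from (\ref{concat}) by summing over the pieces from the last to the first. It shows that paths leaving a large ball have uniformly small weight, so the first statement passes to infinite volume.

The third statement follows by removing one edge at a time, because $Z(H)/Z(H\setminus e)$ is at least one and increases with $H$.
\end{proof}

We now extend Aizenman's tree diagram bound to all orders.

\begin{proposition}
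\label{tree}For all $n$ and all $x_1,\dots,x_{2n}\in\Z^d$,
\[
|u(x_1,\dots,x_{2n})|\leq C^{n-1}\sum_{T}\ \sum_{\mathbf z\in(\Z^d)^{n-1}}\ \prod_{e\in T}G(e),
\]
where $T$ runs over the quartic trees, with leaves at the $x_i$ and inner vertices at $\mathbf z$, and $C$ depends only on the model.
\end{proposition}

\begin{proof}
We work in a finite box. Let $F_H$ be the series of the subgraph $H$ with the field $h_y$ acting on $y^+$. Write $e^{ih_y\sigma_y}=\cos h_y\,(1+i\tan h_y\,\sigma_{y^+})$ in $\la\sigma_{x^-}\prod_ye^{ih_y\sigma_y}\ra$, expand the product, and single out the path starting at $x^-$. If it ends at $y^+$, this vertex is isolated in $\GG-\gamma$, and the remaining terms resum to $e^{-F_{\GG-\gamma}}$. Therefore
\begin{equation}
\mu_x=\sum_y\tan h_y\sum_{\gamma:x^-\to y^+}q(\gamma)\exp\big(F_\GG-F_{\GG-\gamma}\big).\label{recursion}
\end{equation}
By Proposition \ref{mono} the exponent has nonnegative coefficients, and they increase if we remove all the bonds at the sites visited by $\gamma$. Integrating (\ref{dJ}) over these couplings, and using the monotonicity of $\mu$, we get
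\[
0\preceq F_\GG-F_{\GG-\gamma}\preceq\sum_{w\in\gamma}\mu_w\sum_{v}J_{wv}\mu_v ,
\]
where $v$ runs over sites. As $G(w,y)\geq G(w,v)G(v,y)$, there is $\kappa$ such that $\sum_vJ_{wv}G(v,y)\leq\kappa G(w,y)$ for all $w,y$. Put $\lambda=(\kappa+1)(\Delta+2)$, and let $\bar\mu$ be the formal series without constant term which solves
\[
\bar\mu_x=\sum_yG(x,y)\big(h_y+\lambda\bar\mu_y^3\big).
\]
Then $h_y\preceq\bar\mu_y$ and $\sum_vJ_{wv}\bar\mu_v\preceq\kappa\bar\mu_w$.

Assume that $\mu\preceq\bar\mu$ below some degree. Since $\tan h\preceq h/(1-h^2)$, we have up to and including that degree
\begin{align*}
\mu_x&\preceq\sum_yh_y\sum_{\gamma:x^-\to y^+}q(\gamma)\prod_{w\in\gamma}\frac1{1-(\kappa+1)\bar\mu_w^2}\\
&\preceq\sum_{k\geq0}\ \sum_{z_1,\dots,z_k,y}G(x,z_1)\,\lambda\bar\mu_{z_1}^2\,G(z_1,z_2)\cdots\lambda\bar\mu_{z_k}^2\,G(z_k,y)\,h_y=\bar\mu_x .
\end{align*}
In the second line we expanded the product into sequences of vertices ordered along $\gamma$ and applied the chain rule. Thus $\mu\preceq\bar\mu$. The derivatives of order $2n-1$ of $\bar\mu_{x_1}$ at $0$ are $(6\lambda)^{n-1}$ times the sums over quartic trees with inner vertices in the box.
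\end{proof}

By monotonicity and Lemma \ref{quartic}, for every $\eps>0$ and $k$, uniformly in $H\subseteq\GG$,
\begin{equation}
|u_H(w_1,\dots,w_{2k})|\leq Ce^{-(1-\eps)L(w_1,\dots,w_{2k})}.\label{upper}
\end{equation}
All the terms in (\ref{recursion}) have nonnegative coefficients. Keeping only the quadratic part of the exponent, we obtain for distinct sites
\begin{equation}
|u(x_1,\dots,x_{2k})|\geq\sum_{\gamma:x_1^-\to x_2^+}q(\gamma)\prod_{j=2}^k\Big(G(x_{2j-1},x_{2j})-\la\sigma_{x_{2j-1}^+}\sigma_{x_{2j}^+}\ra_{\GG-\gamma}\Big).\label{lower}
\end{equation}

\begin{proof}[Proof of Theorem \ref{rate}]
The upper bound follows from (\ref{upper}). For the lower bound fix $\eta>0$. Moving the inner vertices of an optimal quartic tree slightly, we get one of length at most $L(\x)+\eta$ whose vertices $y_v$ are distinct and in which two edges have at most one common point. Dilate it by $N$ and surround each edge by a tube of large fixed radius. The number of bonds lying in more than one tube is bounded in $N$.

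Give each tube its own copy of its sites and bonds, sharing the coupling of a common bond equally among its copies. Glue the tubes only at the sites $[Ny_v]$, as prescribed by the tree. If the copies of a site are regarded as initially joined by infinite couplings, this model is obtained from the original one by lowering couplings. So its Ursell function $u'$ satisfies $|u'|\leq|u([N\x])|$.

Summing over the spins inside the tubes leaves an Ising model on the tree. The weight $\tau_e$ of an edge is the correlation between the ends of its tube, and tends to $0$. Chaining boxes along the tube with Griffiths' inequality gives $\tau_e\geq ce^{-(1+\eta)N\xi(e)}$ if the radius is large enough. The shared bonds cost only a constant factor, by the high temperature expansion.

Now $u'$ is a polynomial in the $\tau_e$. It is odd in each of them, since each edge splits the leaves into two odd sets. The bracket in (\ref{dJ}) vanishes when $v$ and $w$ are disconnected. Applying this to each edge, we see that the coefficient of $\prod_e\tau_e$ is the product over the inner vertices of the fourth cumulant of a single spin, that is $(-2)^{n-1}$. Hence $|u'|\geq\frac12\prod_e\tau_e$ for large $N$. We let $\eta\to0$.
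\end{proof}

\subsection{Cancellations between paths}

For a finite set $X$ of vertices put $f(X):=\log\big(Z(\GG-X)/Z(\GG)\big)$. Let $\ell(w_1,\dots,w_k)$ be the $\xi$-length of a shortest closed polygon through $w_1,\dots,w_k$. We call such a polygon a \emph{tour}. In particular $\ell(w_1,w_2)=2\xi(w_1-w_2)$.

\begin{lemma}
\label{inter}For $k\geq2$ and $\eps>0$ there is $C$ such that, for all finite sets $X_0,\dots,X_k$,
\[
\Big|\sum_{B\subseteq\{1,\dots,k\}}(-1)^{|B|}f\Big(X_0\cup\bigcup_{i\in B}X_i\Big)\Big|\leq C\sum_{w_1\in X_1,\dots,w_k\in X_k}e^{-(1-\eps)\ell(w_1,\dots,w_k)}.
\]
\end{lemma}

\begin{proof}
Remove the vertices of each $X_i$ one at a time and telescope. It then suffices to prove the bound for single vertices $w_1,\dots,w_k$, with an arbitrary subgraph $H$ in place of $\GG-X_0$. Let $E$ be the set of edges of $H$ touching some $w_i$, and let $E_B$ consist of those which touch no $w_i$ with $i\in B$. Put
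\[
Y_B:=\frac{Z(H-\{w_i:i\in B\})}{Z(H\setminus E)}=\Big\la\prod_{e\in E_B}(1+\theta_e\sigma_e)\Big\ra_{H\setminus E}\geq1 .
\]
The quantity to be bounded is at most $|P|$, where $P=\prod_{|B|\text{ even}}Y_B-\prod_{|B|\text{ odd}}Y_B$.

Regard the $2|E|$ ends of the edges as distinct labels, and express moments by Ursell functions. Then $P$ becomes a polynomial, with bounded degree and coefficients, in the even Ursell functions of $H\setminus E$. To each monomial we attach a multigraph. It contains an optimal quartic tree for each factor, one copy of $e$ for each occurrence of its two ends in the monomial, and a double edge from each $w_i$ to both ends of every edge touching $w_i$. All its degrees are even.

Suppose that this multigraph is disconnected, and let $I$ be the set of indices $i$ with $w_i$ in a given component. The labels split accordingly into two classes, and no factor of the monomial mixes them. If all the Ursell functions mixing the classes are set to zero, then $Y_B=Y'_{B\cap I}Y''_{B\setminus I}$ and $P$ vanishes identically. So the monomial does not occur in $P$.

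The multigraph of a monomial which does occur has therefore an Euler circuit through all the $w_i$. Its quartic trees have total length at least $\ell(w_1,\dots,w_k)-C$, and (\ref{upper}) concludes the proof.
\end{proof}

From now on $\x$ is regular. Let $\pi$ be a pairing of the vertices $[Nx_i]^+$, with its pairs numbered $1,\dots,n$, and let $\gamma=(\gamma_1,\dots,\gamma_n)$ be paths joining the pairs. They need not be disjoint. Write $\gamma_B=(\gamma_i)_{i\in B}$ and
\[
q^T(\gamma):=\sum_\PP(-1)^{|\PP|-1}(|\PP|-1)!\prod_{B\in\PP}q(\gamma_B),\qquad Q(\gamma):=\sum_\PP\prod_{B\in\PP}q(\gamma_B),
\]
where $\PP$ runs over the partitions of $\{1,\dots,n\}$. By (\ref{ursell}) and Lemma \ref{paths},
\begin{equation}
u([N\x])=\sum_\pi\sum_\gamma q^T(\gamma).\label{uqT}
\end{equation}
The weight $Q$ satisfies the chain rule, up to a constant factor.

A \emph{hypertree} on a finite set is a family $\HH$ of subsets, each with at least two elements, such that the incidence graph between the elements and the subsets is a tree. On a singleton the only hypertree is the empty family. Given $\eps\in(0,\frac12)$, put
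\[
\Omega_\eps(S):=\sum_{w_i\in\gamma_i,\ i\in S}e^{-(1-\eps)\ell(w_i,\,i\in S)},\qquad M(\gamma):=\sum_\HH\prod_{S\in\HH}\Omega_\eps(S),
\]
the last sum being over the hypertrees on $\{1,\dots,n\}$.

The next estimate performs the cancellations. Disjoint paths attract each other, and the attraction is unbounded. We therefore apply the Mayer expansion only to the weak interactions, and leave the strong ones inside $Q$.

\begin{proposition}
\label{cancel}$|q^T(\gamma)|\leq C\,Q(\gamma)M(\gamma)$.
\end{proposition}

\begin{proof}
Let $V(S):=\sum_{B\subseteq S}(-1)^{|S\setminus B|}f(\bigcup_{i\in B}\gamma_i)$. By M\"obius inversion,
\[
q(\gamma_B)=\prod_{i\in B}q(\gamma_i)\prod_{S\subseteq B,\ |S|\geq2}g_S ,
\]
where $g_S=0$ if $S$ consists of two intersecting paths, and $g_S=e^{V(S)}$ otherwise. Call $S$ \emph{strong} if $\Omega_{\eps/2}(S)\geq1$, and \emph{weak} otherwise. Intersecting pairs are strong. By Lemma \ref{inter}, a weak $S$ satisfies $g_S\geq c$ and $|g_S-1|\leq C\Omega_{\eps/2}(S)$.

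Expand $q^T$ in the variables $g_S-1$ with $S$ weak:
\[
q^T(\gamma)=\sum_{\mathcal W}c_{\mathcal W}\prod_{S\in\mathcal W}(g_S-1).
\]
Each $c_{\mathcal W}$ is a combination of products $\prod_{B}q(\gamma_B)$ with the weak factors omitted, so $|c_{\mathcal W}|\leq CQ(\gamma)$. If $g_S=1$ for all the sets $S$ which meet both sides of a bipartition of $\{1,\dots,n\}$, then $q(\gamma_B)$ factorizes and $q^T=0$. Hence $c_{\mathcal W}=0$ unless $\mathcal W$ and the strong sets together connect $\{1,\dots,n\}$. It follows that
\[
|q^T(\gamma)|\leq CQ(\gamma)\sum_{\mathcal S\text{ connected}}\ \prod_{S\in\mathcal S}\min\{1,\Omega_{\eps/2}(S)\}.
\]
A spanning tree of the incidence graph reduces a connected family to a hypertree, by discarding some sets and shrinking others. Finally, $\Omega_{\eps/2}(S)\leq C\Omega_\eps(S')$ for $S'\subseteq S$ with $|S'|\geq2$. Indeed, $\ell$ does not increase when points are dropped, and the spare factor $e^{-\eps\ell/2}$ controls the sum over the dropped points.
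\end{proof}

\subsection{Localization}

\begin{definition}
A \emph{diagram} $D$ consists of a pairing $\pi$, a hypertree $\HH$ on its pairs, a vertex $w_{S,i}$ of $\GG$ for each $i\in S\in\HH$, called a \emph{mark} of the pair $i$, and an ordering of the distinct marks of each pair. We write $\gamma\sim D$ if each $\gamma_i$ visits its marks in this order. The \emph{links} of $D$ join consecutive points in the list formed by one end of a pair, its marks, and its other end.
\end{definition}

Put $\ell_S:=\ell(w_{S,i},\,i\in S)$ and
\[
M(D):=\prod_{S\in\HH}e^{-(1-\eps)\ell_S},\qquad|D|_\eps:=\sum_{\text{links }ww'}\xi(w-w')+(1-\eps)\sum_{S\in\HH}\ell_S .
\]
Since $M(\gamma)=\sum_{D:\gamma\sim D}M(D)$, we can rewrite (\ref{uqT}) as
\begin{equation}
u([N\x])=\sum_DU(D),\qquad U(D):=\sum_{\gamma\sim D}q^T(\gamma)\frac{M(D)}{M(\gamma)}.\label{uD}
\end{equation}
By Proposition \ref{cancel} and the chain rule,
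\begin{equation}
|U(D)|\leq C\,M(D)\prod_{\text{links }ww'}G(w,w')\leq Ce^{-|D|_\eps}.\label{UD}
\end{equation}

Given a minimal network $\NN$, the \emph{route} of a pair is the path in $\NN$ which joins its two terminals. Let $P_v$ be the set of pairs whose route contains $v$. If the routes cover each edge exactly once, the incidence graph between the pairs and the vertices of $\NN$ is a tree.

\begin{definition}
Let $\delta>0$. A diagram is \emph{close} to $\NN$ if:
\begin{enumerate}
\item the routes cover each edge of $\NN$ exactly once;
\item $\HH$ is the union of hypertrees $\HH_v$ on the sets $P_v$, and the marks of the sets in $\HH_v$ lie within $\delta N$ of $Ny_v$;
\item the marks of each pair are ordered consistently with its route.
\end{enumerate}
\end{definition}

There are finitely many minimal networks, so for small $\delta$ a diagram is close to at most one of them.

\begin{lemma}
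\label{coarse}For each $\delta>0$ there is $\eta>0$ such that, if $\eps$ is small enough, the diagrams which are not close to a minimal network contribute $O(e^{-N(L(\x)+\eta)})$ to (\ref{uD}).
\end{lemma}

\begin{proof}
By (\ref{UD}) it suffices to show that, for small $\eps,\eta$ and large $N$, these diagrams satisfy $|D|_\eps>N(L(\x)+2\eta)$. Otherwise there is a sequence of counterexamples with $\eps,\eta\to0$ and $N\to\infty$. We may assume that their combinatorial data agree and that their marks, divided by $N$, converge.

The limiting links and tours form a network of length at most $L(\x)$. By regularity they cover each edge of a minimal simple tree $\NN$ exactly once. A closed polygon of positive length in a tree covers some segment twice, so each tour reduces to a point. For the same reason the links of each pair follow its route monotonically. The point to which the tour of $S$ reduces lies on at least two routes. Hence it is a vertex $v$, and $S\subseteq P_v$. Since the incidence graph of pairs and vertices is a tree, the sets located at $v$ form a hypertree on $P_v$. The diagrams are thus eventually close to $\NN$, a contradiction.
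\end{proof}

Let $D$ be close to $\NN$. It has one \emph{long} link along each edge of $\NN$; the other links are \emph{short}. For a terminal put $z_v:=[Ny_v]$. For a junction let $z_v$ be the lexicographically first site carrying a mark of $\HH_v$.

The \emph{local diagram} $D_v$ consists of the pairing of the legs at $v$ induced by the routes, the hypertree $\HH_v$, and its ordered marks translated by $-z_v$. Let $\|D_v\|$ be the largest norm of these translated marks. At a vertex of degree one $D_v$ is trivial and $\|D_v\|=0$. The diagram $D$ is determined by the positions $\mathbf z$ of the junctions and by the $D_v$. These can be chosen independently, subject only to the marks being within $\delta N$ of the points $Ny_v$. Put
\[
\mathcal T(\mathbf z):=\prod_{e=vv'}G(z_v,z_{v'}).
\]

\begin{lemma}
\label{dom}If $\delta$ and $\eps$ are small enough, every diagram close to $\NN$ satisfies
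\[
|U(D)|\leq C\,\mathcal T(\mathbf z)\prod_ve^{-c\|D_v\|}.
\]
\end{lemma}

\begin{proof}
Let $z_v+p_{v,e}$ be the end near $v$ of the long link along $e$. Let $\Lambda_v$ be the total $\xi$-length of the graph formed by the short links and the tours at $v$. This graph is connected and contains $z_v$, so $\Lambda_v\geq c\|D_v\|$. We claim that, for some $\kappa_0>0$ depending only on $\NN$,
\begin{equation}
\sum_{e\ni v}(t_{v,e},p_{v,e})\leq(1-\kappa_0)\Lambda_v .\label{flow}
\end{equation}
We may assume that $\deg v\geq3$. Attach the leg $e$ to this graph at $z_v+p_{v,e}$, and the leg $0$, if present, at the terminal. We shall assign a vector $s$ to each oriented edge so that the net inflow at every point is the total force of the legs attached there. The left side of (\ref{flow}) is then the sum of the scalar products of these vectors with their edges. So it is enough that all the vectors belong to a finite subset of $\intK$ determined by $\NN$.

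Since $\HH_v$ is a hypertree, removing a short link disconnects the graph and splits the legs into two odd sets. We take $s=t(I)$, where $I$ is the set towards which the link points. Each mark is joined by a tour to another pair. Hence either both sets have at least three legs, or one of them is the leg $0$ alone. In both cases $s\in\intK$ by (\ref{stab2}).

Removing the sides of a tour $w_1,\dots,w_k$ splits the legs into nonempty even sets $I_1,\dots,I_k$. Choose two legs in $I_k$, with forces $t\neq t'$. To the side from $w_j$ to $w_{j+1}$, where $0\leq j<k$ and $w_0=w_k$, assign
\[
s_j:=-\frac{t+t'}2-t(I_1\cup\dots\cup I_j).
\]
The tour then brings the net inflow $t(I_j)$ to $w_j$, as required. By (\ref{stab2}), $-s_j$ is the midpoint of two distinct points of $\K$, so it lies in $\intK$. This proves (\ref{flow}).

Since $\nabla\xi(z_{v'}-z_v)=t_{v,e}+O(\delta)$, convexity shows that the long link along $e=vv'$ has length at least
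\[
\xi(z_{v'}-z_v)-(t_{v,e},p_{v,e})-(t_{v',e},p_{v',e})-C\delta(\|D_v\|+\|D_{v'}\|).
\]
Therefore
\[
|D|_\eps\geq\sum_{e=vv'}\xi(z_{v'}-z_v)+(\kappa_0-\eps-C\delta)\sum_v\Lambda_v .
\]
By (\ref{OZ}), each long link in (\ref{UD}) also carries a factor of order $N^{-(d-1)/2}$, as does each factor of $\mathcal T(\mathbf z)$.
\end{proof}

We now fix $\delta$, and then $\eps$, so that Lemmas \ref{coarse} and \ref{dom} apply to $\x$ and to all the stars of its minimal networks.

\subsection{The two ends of a long path}

In this subsection $t\in\partial\K$ is fixed, and $x\to\infty$ in $\Z^d$ with $\nabla\xi(x)\to t$. We need the two ends of a path from $0$ to $x$ to become independent. A factorization of this kind underlies the analysis of \cite{CIV} and the couplings described in \cite{OV1}. We deduce it for our paths directly from (\ref{OZ}), by an argument of Doeblin type.

\begin{proposition}
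\label{ends}Let $\lambda,\lambda'$ be paths with at least one edge, starting in the chain of $0$. The limit
\[
\nu_t(\lambda):=\lim\frac1{G(x)}\sum\{q(\gamma):\gamma\text{ begins with }\lambda\text{ and ends at }x^+\}
\]
exists. The total weight of the paths which begin with $\lambda$, and whose reversal begins with $\lambda'+x$, is $\big(\nu_t(\lambda)\nu_{-t}(\lambda')+o(1)\big)G(x)$.
\end{proposition}

\begin{proof}
A \emph{state} is a pair $(X,a)$, where $X$ is a finite set of vertices and $a\notin X$ has degree at most two in $\GG-X$. Consider the total $q_{\GG-X}$-weight of the paths from $a$ which end at $x^+$, and that of the paths from $a$ whose reversal begins with $\lambda'+x$. If $b'$ is the last vertex of $\lambda'+x$, these weights are
\begin{equation}
\la\sigma_a\sigma_{x^+}\ra_{\GG-X}\qquad\text{and}\qquad q'_{\GG-X}(\lambda'+x)\,\la\sigma_a\sigma_{b'}\ra_{\GG-X-(\lambda'+x)^\circ}.\label{two}
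\end{equation}
Sum over the spins in two fixed boxes, around $0$ and around $x$, which contain the modified parts of the graph. Each weight becomes the expectation, in the original model, of a fixed odd local function times the translate by $x$ of another one. By (\ref{OZ}) the two weights, divided by $G(a,x)$, have limits $g_1(X,a)$ and $g_2(X,a)$. These are translation invariant, and $0\leq g_2\leq g_1\leq1$.

By (\ref{concat}), $\nu_t(\lambda)$ exists. It remains to show that $g_2=\alpha g_1$ for a constant $\alpha$. The state $(\emptyset,0^+)$ then gives $\alpha=\nu_{-t}(\lambda')$, and (\ref{concat}) gives the claim.

Call $(t,w)$ the \emph{level} of $w$, and call $(X,a)$ a \emph{record} if all of $X$ lies strictly below the level of $a$. We need three facts, valid for $g=g_1,g_2$.

(i) If $Y$ lies at least $l>0$ below the level of $a$, then $|g(X\cup Y,a)-g(X,a)|\leq Ce^{-l}$. Indeed, by Lemma \ref{inter} the factor $q'$ in (\ref{two}) has a limit independent of $X$. So (\ref{delete}) bounds the difference by $C\sum_{w\in Y}e^{-S_t(w-a)}$, and here $S_t(w-a)\geq\xi(w-a)+l$.

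(ii) Let $\zeta$ run over the paths from $a$ stopped at their first vertex $a_\zeta$ of level at least $l$. Then
\begin{equation}
g(X,a)=\sum_\zeta q'_{\GG-X}(\zeta)\,e^{(t,a_\zeta-a)}g(X\cup\zeta^\circ,a_\zeta).\label{harm}
\end{equation}
This is the limit of (\ref{concat}). The limit can be exchanged with the sum because, by the chain rule and (\ref{detour}), the paths which visit a distant vertex of level at most $l+C$ have uniformly small relative weight. The same identity holds for paths stopped after one step.

(iii) $g_1\geq c_0>0$ on records. Indeed, let $\mathbf e$ be a unit lattice vector with $(t,\mathbf e)>0$. The chains of the sites $a+j\mathbf e$, $j\geq0$, and the bonds between them are intact in $\GG-X$. By (i), $g_1(X,(a+j\mathbf e)^+)\geq\frac12$ for a fixed large $j$. We conclude by Griffiths' inequality.

Let $\alpha_-$ and $\alpha_+$ be the infimum and the supremum of $g_2/g_1$ over the records. Put $g_+=\alpha_+g_1-g_2$ and $g_-=g_2-\alpha_-g_1$. Both have infimum zero over the records. By (\ref{harm}) with $l$ large, they are nonnegative on all states.

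Fix a large $j$. Let $\zeta_0$ be the path along the line $\Z\mathbf e$ which starts where the bond from $0$ enters the chain of $\mathbf e$, and stops at the vertex $a_0$ where it enters the chain of $j\mathbf e$. Let $\Sigma_l[g]$ be the right side of (\ref{harm}) for the record $(\zeta_0^\circ,a_0)$, restricted to the paths which stay at positive levels. By (iii), the chain rule and (\ref{detour}), we can choose $j$ so that for all large $l$
\begin{equation}
\Sigma_l[g_1]\geq c_0-Ce^{-cj}\geq c_0/2,\qquad\Sigma_l[1]\leq1/c_0 .\label{mass}
\end{equation}

Given $\eta>0$, choose a record $(X,a)$ with $g_+(X,a)\leq\eta$, and translate it so that $a$ is in the chain of $0$. Walk from $a$ along this chain to the bond leading to $\mathbf e$, and then follow $\zeta_0$. Each step has weight at least $c$. So the one-step identity gives $g_+(X'\cup\zeta_0^\circ,a_0)\leq C\eta$, where $X'$ lies at nonpositive levels and $C$ depends on $j$ but not on $\eta$.

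Apply (\ref{harm}) to this state and keep only the paths at positive levels. Dropping $X'$ does not increase their weights, by Lemma \ref{paths}, and changes $g_+$ at their ends by at most $Ce^{-l}$, by (i). Hence $\Sigma_l[g_+]\leq C\eta+Ce^{-l}$. As $\eta$ is arbitrary, $\Sigma_l[g_+]\to0$ when $l\to\infty$. The same holds for $g_-$. Since $g_++g_-=(\alpha_+-\alpha_-)g_1$, (\ref{mass}) gives $\alpha_+=\alpha_-$, and then $g_+=g_-=0$ on all states.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Three steps remain. We first show that, for fixed local diagrams, $U(D)/\mathcal T(\mathbf z)$ converges to a product over the vertices. The reason is that the long pieces of the paths stay in disjoint cones, and so interact only near the vertices. We then sum over the diagrams, using Lemma \ref{dom} for dominated convergence. The resulting amplitudes are sums of terms of both signs, and the last step is to prove that they do not vanish. Thanks to the product structure, this has to be done only for stars.

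\begin{proposition}
\label{conv}There are numbers $a(D_v)$, which do not depend on the part of $\NN$ and $D$ away from $v$, such that for fixed local diagrams and $z_v/N\to y_v$
\[
\frac{U(D)}{\mathcal T(\mathbf z)}\longrightarrow\prod_va(D_v).
\]
Moreover $|a(D_v)|\leq Ce^{-c\|D_v\|}$, and $a(D_v)=1$ if $v$ has degree one.
\end{proposition}

\begin{proof}
Let $\mathcal C_{v,e}:=\{y:S_{t_{v,e}}(y)\leq\rho\,\xi(y)\}$. As $\rho\to0$, the diamond $(y_v+\mathcal C_{v,e})\cap(y_{v'}+\mathcal C_{v',e})$ shrinks to the edge $e=vv'$. Fix $\rho$ so small that the cones at each vertex meet only at $0$, diamonds of non-adjacent edges are disjoint, and no diamond contains a third vertex.

We introduce two large parameters $R$ and $m$. An error is called \emph{negligible} if it vanishes when we take the upper limit first in $N$, then in $m$, and then in $R$. Constants may depend on the $D_v$.

Cut the paths $\gamma\sim D$ at their marks. This gives a long piece $\gamma_e$ for each edge, and short pieces. Let $\lambda_{v,e}$ consist of the first $m$ steps of $\gamma_e$, counted from its end near $v$. The vertices of $\gamma_e$ outside these two end portions form its \emph{middle}. Let $\omega_v$ be the family of the short pieces at $v$ and of the $\lambda_{v,e}$, translated by $-z_v$.

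We call $\omega_v$ \emph{good} if its short pieces lie in $B_R$, its portion along each $e$ lies in $B_R\cup\mathcal C_{v,e}$, and the pieces of each pair form a self-avoiding path. We call $\gamma_e$ \emph{good} if its middle lies in $z_v+(\mathcal C_{v,e}\setminus B_{\log m})$ for both ends $v$ of $e$.

\emph{Bad configurations.} Insert one more point in a link and use the chain rule and (\ref{detour}). This shows that the configurations with a bad $\omega_v$ have $Q$-weight at most $Ce^{-cR}\mathcal T(\mathbf z)$. Those in which a middle leaves $z_v+(\mathcal C_{v,e}\cup B_{\log m})$ have $Q$-weight at most $Cm^{-c}\mathcal T(\mathbf z)$. A self-avoiding path of $m$ steps reaches the distance $cm^{1/d}$. Inserting two points, we see that a later return to $z_v+B_{\log m}$ has $Q$-weight at most $Cm^Ce^{-cm^{1/d}}\mathcal T(\mathbf z)$. By Proposition \ref{cancel}, all these configurations give a negligible contribution to $U(D)/\mathcal T(\mathbf z)$. The same bounds hold for bad long pieces under the product weight $\prod_eq(\gamma_e)$, whose total mass is at most $C\mathcal T(\mathbf z)$.

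\emph{Factorization.} Suppose that all the $\omega_v$ and $\gamma_e$ are good, that $\log m\geq2R$, and that $N$ is large. A vertex in the middle of $\gamma_e$, at distance $r\geq\log m$ from the nearer of $z_v,z_{v'}$, is at distance at least $cr$ from every other piece. Hence any good $\omega_v$ and good $\gamma_e$ with matching ends assemble into paths $\gamma\sim D$, and the intersections between these paths can be read from the $\omega_v$.

For $B\subseteq P_v$, let $X_v(B)$ be the union of the pieces at $v$ which belong to the pairs in $B$, and let $\Gamma_v(B)$ be the set of edges of the short ones. Put
\[
r_v(B):=\theta^{\Gamma_v(B)}\exp\Big(f(X_v(B))-\sum_{e}f(\lambda_{v,e})\Big)
\]
if the local paths of these pairs are disjoint, and $r_v(B):=0$ otherwise. The sum is over the edges at $v$ used by the pairs in $B$. Lemma \ref{inter} with $k=2$ shows that $r_v(B)\leq C(R)$, uniformly in $m$.

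For a set $B$ of pairs consider $f(\bigcup_{i\in B}\gamma_i)-\sum_ef(\gamma_e)$, the sum being over the edges used by $B$. By the same lemma, dropping the middles one after the other changes this quantity by at most $Cm^{-c}$. What remains is additive over the vertices $v$ up to $o(1)$, since their distances are of order $N$. Therefore
\begin{equation}
q(\gamma_B)=\prod_{e\text{ used by }B}q(\gamma_e)\ \prod_vr_v(B\cap P_v)\ \big(1+O(m^{-c})+o(1)\big).\label{fact}
\end{equation}

Define $r_v^T$ from $r_v$ as $q^T$ was defined from $q$, so that $r_v(B)$ is the sum over the partitions of $B$ of the products of $r_v^T$ over the blocks. Substitute this in $\prod_vr_v(B\cap P_v)$. The truncation of this product is the sum of the terms whose blocks connect all the $n$ pairs. The incidence graph of pairs and vertices is a tree, so there is only one such term, namely $\prod_vr^T_v(P_v)$. Thus $q^T(\gamma)/\prod_eq(\gamma_e)$ differs negligibly from $\prod_vr_v^T(P_v)$.

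Similarly, the terms of $\Omega_\eps(S)$ which involve a middle, or points near two different vertices, sum to $O(m^{-c})+o(1)$. The other terms sum to at most $C(R)$, and occur only if $S\subseteq P_v$ for some $v$. Hence $M(\gamma)$ differs negligibly from $\prod_vM(\omega_v)$, where $M(\omega_v)$ is defined from the local paths of the pairs in $P_v$. Also $M(D)=\prod_vM(D_v)$, and $M(\omega_v)\geq M(D_v)>0$.

\emph{The limit.} We make these replacements in $U(D)$. We then drop the requirement that the $\gamma_e$ be good, at a negligible cost because $|r_v^T|\leq C(R)$. There are finitely many good $\omega_v$, and we sum over each $\gamma_e$ with given ends by Proposition \ref{ends}. It follows that $U(D)/\mathcal T(\mathbf z)$ differs negligibly from $\prod_va^{R,m}(D_v)$, where
\[
a^{R,m}(D_v):=\sum_{\omega_v\text{ good}}r_v^T(P_v)\,\frac{M(D_v)}{M(\omega_v)}\prod_{e\ni v}e^{(t_{v,e},\,p_{v,e})}\,\nu_{t_{v,e}}(\lambda_{v,e}-z_v-p_{v,e}).
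\]
Apart from the parameters $\eps,\rho,R,m$, this number depends only on $D_v$ and on the forces at $v$. It does not depend on $N$, so $U(D)/\mathcal T(\mathbf z)$ converges.

At a vertex of degree one $a^{R,m}=1+O(e^{-cR})$, because the $\nu_t$-weights of the $m$-step paths from $0^+$ sum to one. For any other vertex $v$, apply what we have proved to the star of $v$, as Lemma \ref{stars} allows. All the other vertices of the star have degree one. So $a^{R,m}(D_v)$ itself differs negligibly from a number $a(D_v)$, namely the limit for the star. The bound on $a(D_v)$ is Lemma \ref{dom} for the star.
\end{proof}

For the last step we need to know that a small obstacle always lowers a two-point function by the expected amount.

\begin{lemma}
\label{obstacle}Let $t\neq t'$ be points of $\partial\K$. There are $r,c>0$ with the following property. If $a,b\to\infty$ with $\nabla\xi(a)\to t$ and $\nabla\xi(b)\to t'$, then eventually, for every path $\zeta$ which starts in the chain of $0$ and leaves $B_r$,
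\[
G(a,b)-\la\sigma_{a^+}\sigma_{b^+}\ra_{\GG-\zeta}\geq c\,G(a)G(b).
\]
\end{lemma}

\begin{proof}
For a fixed site $w$,
\[
\la\sigma_a\sigma_b;\sigma_0\sigma_w\ra=G(a)G(b-w)+G(a-w)G(b)+u(a,b,0,w).
\]
Put $s=(t+t')/2\in\intK$. Divided by $G(a)G(b)$, the first two terms tend to $e^{(t',w)}+e^{(t,w)}\geq2e^{(s,w)}$. By Proposition \ref{tree} and (\ref{detour}),
\[
\limsup\frac{|u(a,b,0,w)|}{G(a)G(b)}\leq Ce^{(s,w)}\sum_ye^{(s,y)-\xi(y)+(s,y-w)-\xi(y-w)}\leq Ce^{(s,w)-c|w|}.
\]
So, if $r$ is large and $|w|>r$, the covariance is eventually at least $e^{(s,w)}G(a)G(b)$.

By Griffiths' inequality we may stop $\zeta$ at its first vertex $w$ outside $B_r$. This leaves finitely many paths. Let $H$ be $\GG$ without the edges of $\zeta$. For these edges write $1+\theta_e\sigma_e=(1-\theta_e)+2\theta_e\mathbf 1_{\{\sigma_e=1\}}$. This expresses the state of $\GG$ as a mixture of the states of $H$ conditioned on $\sigma_e=1$ for a subset of the edges of $\zeta$. In each of them the expectation of $\sigma_a\sigma_b$ is at least $\la\sigma_a\sigma_b\ra_H$.

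The full subset has weight $p\geq\prod_{e\in\zeta}(\theta_e/2)$. In the corresponding state the expectation is at least
\[
\la\sigma_a\sigma_b\,|\,\sigma_0=\sigma_w\ra\geq G(a,b)+\tfrac12\la\sigma_a\sigma_b;\sigma_0\sigma_w\ra .
\]
Hence $G(a,b)-\la\sigma_a\sigma_b\ra_H\geq\frac p2\la\sigma_a\sigma_b;\sigma_0\sigma_w\ra$. Since $\GG-\zeta\subseteq H$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The geometric assertions are Lemmas \ref{generic} and \ref{stars}. Define
\[
a(v):=\sum_{D_v}a(D_v).
\]
The series converges absolutely, since the number of local diagrams with $\|D_v\|\leq r$ grows polynomially in $r$.

Let $\NN$ be a minimal network, and let $\mathbf z$ range over $|z_v-Ny_v|\leq\delta N$. The function $\varphi_{\NN,[N\x]}$ is convex. Its minimizer is within $O(1)$ of $(Ny_v)$, where its Hessian is $N^{-1}(H_\NN+o(1))$, and nearby its third derivatives are $O(N^{-2})$. Since $H_\NN>0$, (\ref{OZ}) and Laplace's method give
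\begin{equation}
\sum_{\mathbf z}\mathcal T(\mathbf z)=(1+o(1))\prod_e\frac{\Phi(e/|e|)}{(N|e|)^{\frac{d-1}2}}\ \frac{(2\pi N)^{\frac{db}2}}{\sqrt{\det H_\NN}}\ e^{-L_\NN([N\x])},\label{laplace}
\end{equation}
and the terms with $|z_v-Ny_v|>N^{3/5}$ for some $v$ form a vanishing fraction of the sum. Proposition \ref{conv} holds along every sequence of the remaining $\mathbf z$, and hence uniformly in them. By (\ref{uD}), Lemma \ref{coarse}, Lemma \ref{dom} and dominated convergence,
\begin{equation}
u([N\x])=\sum_\NN\Big(\prod_va(v)+o(1)\Big)\sum_{\mathbf z}\mathcal T(\mathbf z).\label{almost}
\end{equation}

Applied to the star of $v$, (\ref{almost}) shows that $a(v)$ does not depend on $\eps$ and $\rho$. So it is a function of the forces at $v$ alone. If $v$ has $2k$ legs, the same formula and Proposition \ref{mono} give $(-1)^{k-1}a(v)\geq0$.

It remains to prove that $a(v)\neq0$ when $k\geq2$. Place the centre of the star at $0$. Let $x_1,\dots,x_{2k}$ now denote the integer parts of its terminals dilated by $N$, let $t_i$ be the corresponding forces, and write $u$ for their Ursell function.

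If $v$ is a terminal, take $x_1=0$. Every path in (\ref{lower}) starts in the chain of $0$ and leaves $B_r$. Lemma \ref{obstacle} gives $|u|\geq c\prod_{i\geq2}G(x_i)$. By (\ref{almost}), $a(v)\neq0$.

If $v$ is a junction, number the legs so that $t_2\neq-t_1$. For $|z|\leq\sqrt N$, (\ref{OZ}) shows that $G(x_i,z)$ is comparable to $G(x_i)e^{(t_i,z)}$. Hence $\mathcal T(z)=\prod_iG(x_i,z)$ is comparable to $\mathcal T(0)$. Fix a path $\zeta$ as in Lemma \ref{obstacle} for the forces $t_1,t_2$. For $\gamma:x_1^-\to x_2^+$ and $|z|\leq\sqrt N$ put
\[
W_z(\gamma):=\mathbf 1_{\{\gamma\cap(\zeta+z)\neq\emptyset\}}\prod_{i\geq3}G(x_i,z).
\]
A path meeting $\zeta+z$ is itself an obstacle at bounded distance from $z$. So (\ref{lower}) and Lemma \ref{obstacle} give
\[
|u|\geq c\sum_\gamma q(\gamma)\max_zW_z(\gamma).
\]
By (\ref{delete}) and Lemma \ref{obstacle}, $\sum_\gamma q(\gamma)W_z(\gamma)\geq c\,\mathcal T(0)$.

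Next bound $\min\{W_z,W_{z'}\}$ by the geometric mean, and use the chain rule and $\sum_it_i=0$. The paths which pass near $z$ and then near $z'$ contribute at most
\[
C\,\mathcal T(0)\exp\Big\{\Big(\frac{t_1-t_2}2,\,z-z'\Big)-\xi(z-z')\Big\}.
\]
Since $t_2\neq-t_1$, the point $(t_1-t_2)/2$ lies in $\intK$. Therefore
\[
\sum_\gamma q(\gamma)\min\{W_z,W_{z'}\}\leq C\,\mathcal T(0)\,e^{-c|z-z'|}.
\]
Apply the Cauchy--Schwarz inequality to the function $\#\{z:W_z(\gamma)>s\}$, with respect to the measure $q(\gamma)\,ds$ on $s>0$. We obtain
\[
\sum_\gamma q(\gamma)\max_zW_z\geq\frac{\big(\sum_z\sum_\gamma q(\gamma)W_z\big)^2}{\sum_{z,z'}\sum_\gamma q(\gamma)\min\{W_z,W_{z'}\}}\geq cN^{d/2}\,\mathcal T(0).
\]
By (\ref{laplace}), $\sum_z\mathcal T(z)$ is of order $N^{d/2}\mathcal T(0)$. So (\ref{almost}) gives $a(v)\neq0$ in this case too.

Finally, a vertex $v$ of $\NN$ has $2|P_v|$ legs, and $\sum_v(|P_v|-1)=n-1$ because the incidence graph of pairs and vertices is a tree. Hence all the products $\prod_va(v)$ are nonzero and have the sign $(-1)^{n-1}$. Formula (\ref{formula}) now follows from (\ref{almost}) and (\ref{laplace}).
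\end{proof}

\begin{thebibliography}{CIV2}

\bibitem[A]{A} M. Aizenman, \emph{Geometric analysis of $\varphi^4$ fields and Ising models}, Comm. Math. Phys. \textbf{86} (1982), 1--48.

\bibitem[ABF]{ABF} M. Aizenman, D. J. Barsky, R. Fern\'andez, \emph{The phase transition in a general class of Ising-type models is sharp}, J. Stat. Phys. \textbf{47} (1987), 343--374.

\bibitem[CG]{CG} M. Campanino, M. Gianfelice, \emph{A local limit theorem for triple connections in subcritical Bernoulli percolation}, arXiv:1103.2002.

\bibitem[CI]{CI} M. Campanino, D. Ioffe, \emph{Ornstein--Zernike theory for the Bernoulli bond percolation on $\Z^d$}, Ann. Probab. \textbf{30} (2002), 652--682.

\bibitem[CIV]{CIV} M. Campanino, D. Ioffe, Y. Velenik, \emph{Ornstein--Zernike theory for finite range Ising models above $T_c$}, Probab. Theory Related Fields \textbf{125} (2003), 305--349.

\bibitem[CIV1]{CIV1} M. Campanino, D. Ioffe, Y. Velenik, \emph{Random path representation and sharp correlations asymptotics at high-temperatures}, Adv. Stud. Pure Math. \textbf{39} (2004), 29--52; arXiv:math/0304348.

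\bibitem[CIV2]{CIV2} M. Campanino, D. Ioffe, Y. Velenik, \emph{Fluctuation theory of connectivities for subcritical random cluster models}, Ann. Probab. \textbf{36} (2008), 1287--1321.

\bibitem[CJN]{CJN} F. Camia, J. Jiang, C. M. Newman, \emph{Monotonicity of Ursell functions in the Ising model}, Comm. Math. Phys. \textbf{401} (2023), 2459--2482; Erratum, arXiv:2611.09151.

\bibitem[DIS]{DIS} M. Duneau, D. Iagolnitzer, B. Souillard, \emph{Strong cluster properties for classical systems with finite range interaction}, Comm. Math. Phys. \textbf{35} (1974), 307--320.

\bibitem[F]{F} M. E. Fisher, \emph{On the dimer solution of planar Ising models}, J. Math. Phys. \textbf{7} (1966), 1776--1781.

\bibitem[KS]{KS} Y. Kovchegov, S. Sheffield, \emph{Linear speed large deviations for percolation clusters}, Electron. Comm. Probab. \textbf{8} (2003), 179--183.

\bibitem[OV]{OV} S. Ott, Y. Velenik, \emph{Asymptotics of even--even correlations in the Ising model}, Probab. Theory Related Fields \textbf{175} (2019), 309--340.

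\bibitem[OV1]{OV1} S. Ott, Y. Velenik, \emph{Asymptotics of correlations in the Ising model: a brief survey}, arXiv:1905.06207.

\bibitem[PV]{PV} C.-E. Pfister, Y. Velenik, \emph{Interface, surface tension and reentrant pinning transition in the 2D Ising model}, Comm. Math. Phys. \textbf{204} (1999), 269--312.

\bibitem[S]{S} S. B. Shlosman, \emph{Signs of the Ising model Ursell functions}, Comm. Math. Phys. \textbf{102} (1986), 679--686.

\end{thebibliography}

\end{document}
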